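\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\form}[1]{\langle #1 \rangle}
\newcommand{\pfister}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{On symmetric bilinear forms of height 2 in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
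We classify the anisotropic symmetric bilinear forms of height 2 over an arbitrary field of characteristic 2, in all degrees and for both parities of the dimension. Besides the analogues of the forms expected in other characteristics, there is exactly one further family, characterised by its norm degree. In particular, the even dimensions taken by non-good forms of height 2 and degree $d\geq 2$ are precisely $2^{d+1}$ and $2^{d+1}-2^j$ with $1\leq j\leq d-1$. The main step is a descent theorem for function fields of quasilinear quadrics, proved by comparing three generic points of the quadric.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an anisotropic quadratic form over a field of characteristic different from 2. In \cite{Knebusch}, M. Knebusch attached to $q$ a tower of function fields over which it splits step by step, and called the length of this tower the \emph{height} of $q$. Up to scalars, the forms of height 1 are the Pfister forms and their pure parts. The classification of the forms of height 2, begun in the same work, is much harder. If such a form has even dimension, then its anisotropic part over its own function field is similar to a $d$-fold Pfister form, where $d$ is called the \emph{degree}. The expected answer is the following.

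\begin{conjecture}[cf. B. Kahn, \cite{Kahn96}]\label{conj}
In characteristic different from 2, an anisotropic even-dimensional quadratic form of height 2 and degree $d$ is excellent, or is the product of a $(d-1)$-fold Pfister form and a 4-dimensional form, or is the product of a $(d-2)$-fold Pfister form and an Albert form.
\end{conjecture}

Kahn proved this for $d=2$, completing work of Knebusch and R. Fitzgerald. For all $d$, A. Vishik \cite{Vishik} showed that only the predicted dimensions occur, namely $2^h-2^d$ with $h\geq d+2$, $2^{d+1}$ and $3\cdot 2^{d-1}$.\\

Over a field $F$ of characteristic 2, the corresponding splitting theory for symmetric bilinear forms is due to A. Laghribi (\cite{L05}, \cite{L07}). Let $B$ be an anisotropic bilinear form of dimension $\geq 2$, let $F(B)$ be the function field of the quadric $\{B(v,v)=0\}$, and put $B_1=(B_{F(B)})_\an$. Then $B$ has \emph{height 1} if $\dim B_1\leq 1$, and \emph{height 2} if $B_1$ has height 1. In the latter case, $B_1$ is similar to a $d$-fold Pfister form $\tau$ with $d\geq 1$, or to the pure part of such a form with $d\geq 2$. We call $\tau$ the \emph{leading form} and $d$ the \emph{degree} of $B$, whatever the parity of $\dim B$. The form $B$ is \emph{good} if $\tau$ is defined over $F$.

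The classification of these forms has been pursued in several papers. Laghribi classified the good even-dimensional forms (\cite{L07}, \cite{L09}). The even-dimensional forms of degree at most 2 were treated by Laghribi and U. Rehmann (\cite{LR}, completed in \cite{L10}), who found non-good forms of dimension 8 in addition to the Albert forms. In arbitrary degree, S. Scully obtained restrictions parallel to Conjecture \ref{conj} (\cite[\S 7]{S14}). More recently he determined the forms of dimension $3\cdot 2^{d-1}$ in $I^d(F)$, and singled out the general case of height 2 as a remaining problem (\cite[\S 1]{S24}). To our knowledge, the non-good forms have not been classified in any degree $d\geq 3$.

The aim of this article is to solve the problem completely (Theorem \ref{main}). There are five families. The first consists, up to similarity, of the anisotropic parts of $\pi\perp\tau$ and $\pi\perp\tau'$, where $\pi$ and $\tau$ are Pfister forms, $\tau'$ is the pure part of $\tau$, and $\pi$ represents every value of $\tau$. It takes the place of the excellent forms. The next two are the products appearing in Conjecture \ref{conj}, and the fourth consists of 5-dimensional forms. The fifth has no counterpart in the conjecture. Up to similarity and a 1-dimensional correction, its members come from arbitrary sums of $d$-fold Pfister forms whose slots lie in one extension of $F^2$ of degree $2^{d+1}$ (Proposition \ref{generation}). As a consequence we determine all even dimensions of non-good forms (Theorem \ref{dimensions}). For instance, there are 14-dimensional forms of height 2, so that Vishik's theorem does not carry over.

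The main step is a descent theorem (Corollary \ref{descentdim}): if $\psi$ is an anisotropic quasilinear quadratic form of dimension $>2^{d+1}$, and if $(B_{F(\psi)})_\an$ has dimension $\leq 2^d$, then the latter form is defined over $F$. Problems of this kind were raised by Kahn in characteristic different from 2 (\cite{Kahn95}). In characteristic 2, they were studied up to dimension 4 by Laghribi and D. Mukhija (\cite{LM}).

Our method comes from Scully's paper \cite{S12} on quasilinear forms. The comparison results of \cite[\S 7.2]{S12} rest on two observations. First, $F(\psi)$ is essentially obtained by adjoining the square root of a generic value of $\psi$, and two such extensions may be made in either order. Second, forms of small dimension stay anisotropic over $F(\psi)$. In \cite{S12}, this produces inequalities between defect indices. Here we apply the same idea to the spaces of represented values themselves, and with three generic values instead of two. To bring bilinear forms within its reach, we use K. Kato's embedding of the Witt ring in $F\otimes_{F^2}F$ (\cite{Kato}).\\

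Throughout, $F$ is a field of characteristic 2 and $k=F^2$. Bilinear forms are symmetric, nondegenerate and finite-dimensional, and $\form{x_1,\dots,x_n}$ and $\pfister{x_1,\dots,x_n}$ always denote bilinear forms. Results of \cite{S12} are quoted with the numbering of its 2012 preprint version.

\section{Bilinear forms and quasilinear forms}

This section collects the known results that we need.

\subsection{Basic facts.} We refer to \cite[Ch. I]{EKM}. A bilinear form $B$ has a quasilinear quadratic form $\phi_B(v)=B(v,v)$, whose set of values $D(B)$ is a $k$-subspace of $F$. The form $B$ is anisotropic if and only if $\dim_kD(B)=\dim B$. In that case $B$ is diagonalisable, and any nonzero element of $D(B)$ can be taken as the first entry. If $E$ is an extension of $F$, then $D(B_E)$ is the $E^2$-span of $D(B)$. Purely transcendental extensions preserve anisotropy, and we use this without comment. We write $\sim$ for Witt equivalence, and say that $B$ is \emph{split} if $B\sim 0$.

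The \emph{norm field} $N(B)$ is generated over $k$ by the ratios of nonzero elements of $D(B)$. Its degree over $k$ is a power of 2, the \emph{norm degree} $\ndeg B$. The same notation is used for quasilinear forms. If $\tau=\form{1}\perp\tau'$ is a Pfister form, then $D(\tau)$ is a field, $x\tau\simeq\tau$ for all nonzero $x\in D(\tau)$, and $\tau$ is either anisotropic or split. The form $\phi_\tau$ is called a \emph{quasi-Pfister form}. An \emph{Albert form} is a 6-dimensional bilinear form of trivial determinant.

\subsection{The standard splitting of quasilinear forms.} For an anisotropic quasilinear form $\psi$ of dimension $\geq 2$, put $\psi_1=(\psi_{F(\psi)})_\an$ and $i_1(\psi)=\dim\psi-\dim\psi_1$. Put $\psi_{j+1}=(\psi_j)_1$ as long as $\dim\psi_j\geq 2$. Write $\dim\psi=2^s+m$ with $1\leq m\leq 2^s$. Then $\ndeg\psi\geq 2^{s+1}$, and $\psi$ is a \emph{quasi-Pfister neighbour} if equality holds.

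\begin{theorem}[cf. \cite{S12}]\label{ql}
In this notation, the following hold.
\begin{enumerate}
\item We have $\ndeg\psi_1=\frac12\ndeg\psi$ and $\dim\psi_1\geq 2^s$. Moreover, $\dim\psi_1>\frac12\dim\psi$ unless $\psi$ is similar to a quasi-Pfister form.
\item Anisotropic quasilinear forms of dimension $\leq\dim\psi_1$ stay anisotropic over $F(\psi)$.
\item The form $\psi$ is a quasi-Pfister neighbour if and only if $\psi_1$ is similar to a quasi-Pfister form. In this case, the function field of the anisotropic quasi-Pfister form with value set $N(\psi)$ is purely transcendental over $F(\psi)$.
\item Either $i_1(\psi)=m$ or $i_1(\psi)\leq m/2$. If $i_1(\psi)=m$, $s\geq 2$ and $m>2^{s-2}$, then $\psi$ is a quasi-Pfister neighbour.
\end{enumerate}
\end{theorem}

In \cite{S12}, part (1) is Lemma 4.11, Theorem 4.13 and Corollary 7.4; part (2) is Corollary 5.4; part (3) is Proposition 6.2 and Theorem 6.4; and part (4) is Theorems 9.4 and 9.6. The first three parts go back to work of D. Hoffmann, Laghribi and B. Totaro (cf. \cite{HL}, \cite{Totaro}).

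\subsection{Witt kernels and powers of the fundamental ideal.} We shall use the following two theorems repeatedly.

\begin{theorem}[Laghribi, \cite{L05}, \cite{L07}]\label{kernel}
Let $B$ be an anisotropic bilinear form over $F$.
\begin{enumerate}
\item Let $\psi$ be an anisotropic quasilinear form of dimension $\geq 2$. If $B_{F(\psi)}$ is split, then $B\simeq\perp_j x_j\pi_j$ for some $x_j\in F^*$ and Pfister forms $\pi_j$ with $D(\pi_j)=N(\psi)$.
\item If $\dim B\geq 2$, then $B$ has height 1 if and only if it is similar to a Pfister form or to the pure part of one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{holes}
Let $d\geq 1$, and let $B\in I^d(F)$ be anisotropic with $0<\dim B<2^{d+1}$.
\begin{enumerate}
\item $\dim B=2^{d+1}-2^j$ for some $1\leq j\leq d$. If $j=d$, then $B$ is similar to a Pfister form.
\item If $j=d-1$, then $B$ is the product of a $(d-2)$-fold Pfister form and an Albert form.
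\end{enumerate}
\end{theorem}

Part (1) combines the Arason--Pfister Hauptsatz with N. Karpenko's theorem \cite{Karpenko}, in the characteristic 2 form given by Laghribi \cite{L07}. An elementary proof is in \cite{S24}. Part (2) is \cite[Theorem 1.3]{S24}.

Finally, by Kato's theorem \cite{Kato}, there are injective homomorphisms
\[ e_j\colon I^j(F)/I^{j+1}(F)\to\Omega^j_F,\qquad \pfister{x_1,\dots,x_j}\mapsto \frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_j}{x_j}, \]
compatible with field extensions. If $x\in F\setminus k$, then the kernel of $\Omega^j_F\to\Omega^j_{F(\sqrt x)}$ is $dx\wedge\Omega_F^{j-1}$, as one sees from a 2-basis containing $x$.

\section{Bilinear forms and extensions of the base field}

\subsection{Kato's tensor.} Let $L\subset K$ be fields. The \emph{support} of a tensor $\xi\in K\otimes_LK$ is the smallest $L$-subspace $Y\subset K$ with $\xi\in Y\otimes_LK$. Its dimension is the \emph{rank} of $\xi$. A symmetric tensor lies in $Y\otimes_LY$ and is nondegenerate there. For $a\in K$, we put $\delta(a)=a\otimes 1+1\otimes a$.

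\begin{lemma}[cf. \cite{Kato}]\label{tensor}
There is an additive map $\theta\colon W(F)\to F\otimes_kF$ such that $\theta(\form{x})=x\otimes x^{-1}$. We have $\supp\theta(B)=D(B_\an)$ for every $B$.
\end{lemma}

\begin{proof}
The group $W(F)$ is generated by the $\form{x}$, subject to $\form{xy^2}=\form{x}$, $2\form{x}=0$, and $\form{x}+\form{y}=\form{z}+\form{xyz}$ for $z=x+y\neq0$ (\cite[\S 4]{EKM}). The first two relations are clearly respected. We have $x\otimes x^{-1}=x^{-2}(x\otimes x)$ and $xyz=y^2x+x^2y$. Hence the right side of the third relation is sent to
\[ z^{-2}\big((1+y^2x^{-2})\,x\otimes x+(1+x^2y^{-2})\,y\otimes y\big)=x^{-2}(x\otimes x)+y^{-2}(y\otimes y), \]
as required. If $B_\an=\form{x_1,\dots,x_n}$, then the $x_i$ are linearly independent over $k$ and $\theta(B)=\sum x_i^{-2}(x_i\otimes x_i)$. This gives the support.
\end{proof}

From now on, $L$ denotes a finitely generated purely transcendental extension of $k$. For a $k$-subspace $W\subset F$ we write $W_L=W\otimes_kL$. We put $K=F_L$ and $F'=L^{1/2}$. Thus $K\subset F'$ are purely transcendental extensions of $F$, and $K^2\subset L$. We regard $\theta(B)$ as an element of $K\otimes_LK$.

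\begin{lemma}\label{quadratic}
Let $a\in K\setminus L$, let $E=F'(\sqrt a)$, and let $B$ be a bilinear form over $F$. Then the support of $\theta(B)\delta(a)\in K\otimes_LK$ is $D((B_E)_\an)$. In particular, it is stable under multiplication by $a$ and has dimension $2\dim(B_E)_\an$ over $L$.
\end{lemma}

\begin{proof}
We have $E^2=L(a)$ and $\delta(a)^2=0$. So multiplication by $\delta(a)$ factors through
\[ (K\otimes_LK)/(\delta(a))=K\otimes_{L(a)}K\subset E\otimes_{E^2}E. \]
The image of $\theta(B)$ here is $\theta(B_E)$. By Lemma \ref{tensor}, it can be written as $\sum y_i\otimes z_i$, where $(y_i)$ and $(z_i)$ are $L(a)$-bases of $D((B_E)_\an)\subset K$. Then
\[ \theta(B)\delta(a)=\sum(ay_i\otimes z_i+y_i\otimes az_i), \]
and both $(y_i,ay_i)$ and $(z_i,az_i)$ are $L$-bases of that space.
\end{proof}

\subsection{Function fields of quasilinear quadrics.} Let $\psi$ be an anisotropic quasilinear form of dimension $\geq 2$. Scale it so that $S=D(\psi)$ contains 1, and fix a $k$-basis $(v_\nu)$ of $S$ containing 1.

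\begin{definition}
Elements $a_1,\dots,a_j\in S_L$ are \emph{independent generic values} of $\psi$ if their coordinates in the basis $(v_\nu)$ are algebraically independent over $k$, and $L$ is purely transcendental over the field which these coordinates generate.
\end{definition}

We always take $L$ large enough to contain the generic values under discussion. Any two such $j$-tuples are conjugate under a $k$-automorphism of $L$, which acts $F$-linearly on $K$. If $a=\sum t_\nu v_\nu$ is a generic value and $t_\nu=T_\nu^2$, then $F(T)(\sqrt a)$ is purely transcendental over $F(\psi)$. Hence so is $F'(\sqrt a)$.

\begin{lemma}\label{generic}
Let $B$ be a bilinear form over $F$, and let $r=\dim(B_{F(\psi)})_\an$. For a generic value $a$ of $\psi$, put $Y_a=\supp\theta(B)\delta(a)$. Let $a,b,c$ be independent generic values.
\begin{enumerate}
\item $\dim_LY_a=2r$ and $\dim_L(Y_a\cap Y_b)\geq r$.
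\item $\dim(B_{F(\sqrt x)})_\an\leq r$ for all $x\in S\setminus k$.
\item If $r\leq\dim\psi_2$, then $Y_a\cap bY_a=0$.
\item If $r\leq\dim\psi_3$, then the sum $Y_a+bY_a+cY_a$ is direct.
\end{enumerate}
\end{lemma}

Here and below, a hypothesis on $\psi_j$ includes the assumption that $\psi_j$ is defined.

\begin{proof}
(1) The first statement is Lemma \ref{quadratic}. Since $a+b$ is also a generic value, the tensor $\theta(B)\delta(a)+\theta(B)\delta(b)=\theta(B)\delta(a+b)$ has rank $2r$. It is the image of a nondegenerate tensor of rank $4r$ on $Y_a\oplus Y_b$, under the addition map $Y_a\oplus Y_b\to K$ applied to both factors. Each of the two applications lowers the rank by at most $\dim(Y_a\cap Y_b)$. Hence $2r\geq 4r-2\dim(Y_a\cap Y_b)$.

(2) The rank of $\sum t_\nu\theta(B)\delta(v_\nu)$ cannot increase when the $t_\nu$ are specialised in $k$. Now apply Lemma \ref{quadratic} with $L=k$.

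(3), (4) Let $T,T',T''$ be the square roots of the coordinates of $a,b,c$. Put
\[ F_1=F(T)(\sqrt a),\qquad F_2=F_1(T')(\sqrt b),\qquad F_3=F_2(T'')(\sqrt c). \]
The anisotropic part of $\psi_{F_j}$ is a scalar extension of $\psi_j$, and $F_{j+1}$ is purely transcendental over its function field. By Theorem \ref{ql} (2), the form $(B_{F_1})_\an$ stays anisotropic over $F_2$ if $r\leq\dim\psi_2$, and over $F_3$ if $r\leq\dim\psi_3$. This says that an $L(a)$-basis of $Y_a$ remains linearly independent over $L(a,b)$, respectively $L(a,b,c)$. These fields have degree 2, respectively 4, over $L(a)$, and the assertions follow.
\end{proof}

The next lemma is well known (cf. \cite{AB}, \cite{L07}).

\begin{lemma}\label{filtration}
Let $\ndeg\psi=2^h$ and $j\leq h$. If $B_{F(\psi)}\in I^j(F(\psi))$, then $B\in I^j(F)$.
\end{lemma}

\begin{proof}
Otherwise $B\in I^i(F)\setminus I^{i+1}(F)$ for some $i<j$. The form $\omega=e_i(B)\neq 0$ vanishes over $F'(\sqrt a)$ for a generic value $a$. So $\omega\wedge da=\sum t_\nu\,\omega\wedge dv_\nu$ is zero over $F'$, and $\omega\wedge dv_\nu=0$ for all $\nu$. The $dv_\nu$ span a space of dimension $h$. Hence $i\geq h$, a contradiction.
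\end{proof}

\section{A comparison result and descent}

We keep the notation of \S 3.2.

\subsection{Comparing three generic values.} Let $t=(t_\nu)$ be variables. Let $Z$ be a $k(t)$-subspace of $F(t)$ of dimension $2r$ which is stable under multiplication by $\sum t_\nu v_\nu$. For a generic value $a\in S_L$, substitute the coordinates of $a$ for $t$ and take the $L$-span. This gives a subspace $Z_a\subset K$. The spaces $Y_a$ of Lemma \ref{generic} are of this kind.

\begin{proposition}\label{comparison}
Assume that $Z_a\cap bZ_a=0$ and $\dim(Z_a\cap Z_b)\geq r$ for independent generic values $a,b$. Put $X_{ab}=Z_a\cap Z_b$.
\begin{enumerate}
\item $\dim X_{ab}=r$ and $Z_a=X_{ab}\oplus aX_{ab}$.
\item Suppose that $X_{bc}\subset Z_a$ for some independent generic values $a,b,c$. Then $X_{ab}=X_L$ for a $k$-subspace $X\subset F$.
\item The hypothesis of (2) holds if the sum $Z_a+bZ_a+cZ_a$ is direct.
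\end{enumerate}
\end{proposition}

\begin{proof}
Exchanging $a$ and $b$ gives $Z_b\cap aZ_b=0$, and hence $X_{ab}\cap aX_{ab}=0$. Since $X_{ab}+aX_{ab}\subset Z_a$, statement (1) follows by counting dimensions.

In (2) we have $X_{bc}\subset X_{ab}\cap X_{ac}$. All three spaces have dimension $r$, so they coincide. A subspace of $F\otimes_kL$ has a smallest field of definition between $k$ and $L$. If $t,t',t''$ are the coordinates of $a,b,c$, then the field of definition of our space lies in $k(t,t')\cap k(t,t'')\cap k(t',t'')=k$.

For (3), apply (1) to $Z_b$ and $Z_c$. An element of $X_{bc}$ can then be written as $x+bx'=y+cy'$ with $x,x'\in X_{ab}$ and $y,y'\in X_{ac}$. These four elements lie in $Z_a$. So $x'=y'=0$, and the element lies in $Z_a$.
\end{proof}

\subsection{The descent theorem.} We now apply this to the spaces $Y_a$.

\begin{theorem}\label{descent}
Let $B$ be a bilinear form over $F$, let $\psi$ be an anisotropic quasilinear form over $F$, and let $r=\dim(B_{F(\psi)})_\an$. Assume that either
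\begin{enumerate}
\item $r\leq\dim\psi_3$, or
\item $\psi$ is a quasi-Pfister neighbour and $r\leq\dim\psi_2$.
\end{enumerate}
Then there is a bilinear form $C$ over $F$ with $C_{F(\psi)}\simeq(B_{F(\psi)})_\an$.
\end{theorem}

\begin{proof}
In case (2), Theorem \ref{ql} (3) allows us to assume that $\psi$ is a quasi-Pfister form, so that $S$ is a field. This changes neither $r$ nor $\dim\psi_2=\frac14\ndeg\psi$.

We argue by induction on $r$, the case $r=0$ being trivial. Let $r>0$. It is enough to find a nonzero element $x\in F\cap Y_a$. Indeed, $x$ is then represented by the anisotropic part of $B$ over $F'(\sqrt a)$. So $B\perp\form{x}$ has anisotropic part of dimension $r-1$ over $F(\psi)$. If this part comes from a form $C_0$ over $F$, then $C=C_0\perp\form{x}$ has the required property.

By Lemma \ref{generic} (1) and (3), Proposition \ref{comparison} applies to the spaces $Y_a$, and it remains to check the hypothesis of its part (2). In case (1), this follows from Lemma \ref{generic} (4) and Proposition \ref{comparison} (3).

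Suppose then that $S$ is a field. Let $L_0$ be generated over $k$ by the coordinates of independent generic values $a,b,c$. Let $L=L_0(u)$ for a further variable $u$, and put $e=(u+a)c\in S_L$. The coordinates of $e$ arise from those of $c$ by an invertible linear substitution whose coefficients involve only $u$ and the coordinates of $a$. So $a,b,e$ are independent generic values. We will show that $Y_b\cap Y_e\subset Y_a$. The identity
\[ \delta(e)=((u+a)\otimes 1)\,\delta(c)+(1\otimes c)\,\delta(a) \]
gives $Y_e\subset(u+a)Y_c+Y_a$. It therefore suffices to prove that
\begin{equation}\label{pencil}
\overline{Y_b}\cap(u+a)\overline{Y_c}=0\quad\text{in }K/Y_a.
\end{equation}

The spaces $K/Y_a$, $\overline{Y_b}$ and $\overline{Y_c}$ are obtained by scalar extension from an $L_0(a)$-vector space $W$ and two $L_0$-subspaces $I_b,I_c\subset W$. By Proposition \ref{comparison} (1), $\overline{Y_b}$ is the image of $bX_{ab}$. The map $Y_a\to K/Y_a$, $y\mapsto by$, is injective and $L(a)$-linear, and $X_{ab}\cap aX_{ab}=0$. Hence $I_b\cap aI_b=0$. Likewise $I_c\cap aI_c=0$.

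If \eqref{pencil} fails, then clearing denominators gives nonzero polynomials $f\in I_b[u]$ and $g\in I_c[u]$ with $f=(u+a)g$ in $W[u]$. Write $f=f_0(u^2)+uf_1(u^2)$. Putting $u=a$, we get $f_0(a^2)+af_1(a^2)=0$. Since $a^2\in L_0$, both $f_0(a^2)$ and $f_1(a^2)$ lie in $I_b$, and so both vanish. Thus $f=(u^2+a^2)\tilde f$ with $\tilde f\in I_b[u]$, and therefore $g=(u+a)\tilde f$. This is a relation of the same kind, of smaller degree, with $b$ and $c$ exchanged. The process cannot go on indefinitely, so \eqref{pencil} holds.
\end{proof}

\begin{corollary}\label{descentdim}
Let $d\geq 0$, and let $\psi$ be an anisotropic quasilinear form with $\dim\psi>2^{d+1}$. If $\dim(B_{F(\psi)})_\an\leq 2^d$, then $(B_{F(\psi)})_\an$ is defined over $F$.
\end{corollary}

\begin{proof}
By Theorem \ref{ql} (1), we have $\dim\psi_1\geq 2^{d+1}$ and $\dim\psi_2\geq 2^d$. This suffices if $\psi$ is a quasi-Pfister neighbour. If it is not, then $\psi_1$ is not similar to a quasi-Pfister form. Hence $\dim\psi_2>2^d$, and so $\dim\psi_3\geq 2^d$.
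\end{proof}

\section{Forms of dimension $2^{d+1}$}

We now consider the largest dimension not covered by descent. Let $B$ be anisotropic of dimension $n\geq 2$, scaled so that $V=D(B)$ contains 1, and let $i=i_1(\phi_B)$. The Witt index of $B_{F(B)}$ is at most $i$, so that
\begin{equation}\label{witt}
\dim B_1\geq n-2i.
\end{equation}
We use the notation of \S 3.2 with $\psi=\phi_B$. For a generic value $a$, put
\[ U_a=V_L+aV_L,\qquad G_a=V_L\cap aV_L. \]
These are $L(a)$-vector spaces, of dimensions $2(n-i)$ and $2i$ over $L$. The following lemma is essentially the main theorem of \cite{S14}. We include a short proof.

\begin{lemma}[Scully]\label{stabiliser}
The space $G_a$ is contained in the field $\Gamma_a=\{x\in K : xU_a\subset U_a\}$. In particular, $n-i$ is divisible by a power of 2 which is at least $i$.
\end{lemma}

\begin{proof}
Write $a=\sum t_\nu v_\nu$. The $F$-linear derivations $\partial_\nu=\partial/\partial t_\nu$ of $K$ preserve $V_L$. If $g\in G_a$, then $g$ and $ag$ lie in $V_L$, so $v_\nu g=\partial_\nu(ag)+a\partial_\nu g\in U_a$. Hence $gU_a\subset U_a$. Finally, $[\Gamma_a:L]$ is a power of 2 which divides $2(n-i)$ and is at least $2i$.
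\end{proof}

The first step of the next proof concerns only $\phi_B$. Quasilinear forms for which $i_1$ is a quarter of the dimension are also treated in \cite{S24}.

\begin{proposition}\label{four}
Let $B$ have height 2, degree $d$ and dimension $2^{d+1}$, and assume that $\ndeg B\geq 2^{d+2}$. Then $\ndeg B=2^{d+2}$, and $B$ is the product of a $(d-1)$-fold Pfister form and a 4-dimensional form.
\end{proposition}

\begin{proof}
Let $N=N(B)$, and let $a,b,c$ be independent generic values of $\phi_B$.

\emph{Step 1. $V$ is a vector space over a field $M\subset F$ with $[M:k]=2^{d-1}$.} By \eqref{witt}, we have $i\geq 2^{d-1}$. Since $\phi_B$ is not similar to a quasi-Pfister form, parts (1) and (4) of Theorem \ref{ql} give $i=2^{d-1}$. So $\dim U_a=3\cdot 2^d$ and $\dim G_a=2^d$. By Lemma \ref{stabiliser}, $G_a=\Gamma_a$ is a field, and $U_a$ has dimension 3 over it. Since $U_a$ contains 1 and generates $N_L$, we get $[N_L:G_a]\leq 4$. Hence $\ndeg B=2^{d+2}$. Since $V$ spans $U_a$ over $G_a$, the elements $1,b,c$ form a $G_a$-basis of $U_a$. In particular, the sum $G_a+bG_a+cG_a$ is direct.

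As $G_b\subset V_L$, the compositum $G_aG_b$ lies in $U_a$. Its degree over $G_a$ is a power of 2 not exceeding 3, and it contains $b$. So it equals $G_a(b)$, and $G_a+G_b\subset V_L\cap G_a(b)$. The quotient $U_a/G_a(b)$ has dimension $2^d$ over $L$, and is spanned over $L(a)$ by the image of $V_L$. That image therefore has dimension at least $2^{d-1}$. Thus
\[ \dim(G_a+G_b)\leq 3\cdot 2^{d-1},\qquad \dim(G_a\cap G_b)\geq 2^{d-1}. \]
By Proposition \ref{comparison}, $G_a\cap G_b=M_L$ for a subspace $M\subset F$ of dimension $2^{d-1}$. It is a field, since $M=F\cap G_a\cap G_b$. From $aM\subset G_a\subset V_L$ we get $v_\nu M\subset V$ for all $\nu$, so $MV\subset V$.

\emph{Step 2. $B$ splits over $F(\sqrt\mu)$ for all $\mu\in M\setminus k$.} Let $\tau$ be the leading form, let $E=F'(\sqrt a)$, and let $H=D(\tau_E)$. This is a field of degree $2^{d+1}$ over $L$. By Lemma \ref{quadratic}, the space $Y_a\subset U_a$ equals $yH$ for some $y\neq0$. Then $yG_aH\subset U_a$ by Lemma \ref{stabiliser}. Since $\dim U_a<2^{d+2}$, the compositum $G_aH$ equals $H$. Hence $\mu\in H$.

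So either $\mu\in E^2$, or $\tau$ splits over $E(\sqrt\mu)$. In both cases $\theta(B_E)\delta(\mu)=0$ in $E\otimes_{E^2}E$, by Lemma \ref{quadratic} applied over $E$. This means that $\xi=\theta(B)\delta(\mu)\in F\otimes_kF$ is a multiple of $\delta(a)$ in $K\otimes_LK$. Thus $\xi\delta(a)=0$, and so $(v_\nu\otimes 1)\xi=(1\otimes v_\nu)\xi$ for all $\nu$. It follows that $\supp\xi$ is a vector space over $N$. But it is contained in $V+\mu V=V$, and $\dim V<\dim N$. So $\xi=0$, which is the claim.

\emph{Step 3.} Suppose that $d\geq2$. By Step 2, $\theta(B)\delta(\mu)=0$ for all $\mu\in M_L$. So $B$ splits over the function field of the anisotropic quasi-Pfister form with value set $M$. By Theorem \ref{kernel} (1),
\[ B\simeq x_1\rho_1\perp x_2\rho_2\perp x_3\rho_3\perp x_4\rho_4, \]
where the $\rho_j$ are $(d-1)$-fold Pfister forms with $D(\rho_j)=M$. This also holds, trivially, if $d=1$. Rescale so that $x_1=1$. Then $N=M(x_2,x_3,x_4)$ has degree 8 over $M$.

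Put $\sigma=(\rho_1\perp\rho_2)_\an$, so that $D(\sigma)\subset M$. Over $F(\sqrt{x_2})$ we have
\[ B\sim\sigma\perp x_3\rho_3\perp x_4\rho_4. \]
The right side is anisotropic over this field, because $x_2,x_3,x_4$ are 2-independent over $M$. Its dimension is $\dim\sigma+2^d$, and this is at most $2^d$ by Lemma \ref{generic} (2). Hence $\rho_2\simeq\rho_1$. The same argument applies to $\rho_3$ and $\rho_4$.
\end{proof}

\section{The classification of forms of height 2}

For an anisotropic form $B$, put $B^+=B$ if $\dim B$ is even, and $B^+=(B\perp\form{\det B})_\an$ if $\dim B$ is odd. We can now state the main result.

\begin{theorem}\label{main}
Let $B$ be an anisotropic bilinear form of dimension $\geq 2$ over $F$, let $\ndeg B=2^h$, and let $d\geq 1$. Then $B$ has height 2 and degree $d$ if and only if one of the following mutually exclusive conditions holds.
\begin{enumerate}
\item $h\geq d+2$, and there are anisotropic Pfister forms $\pi$ and $\tau$ over $F$, respectively $h$-fold and $d$-fold, with $D(\tau)\subset D(\pi)$, such that $B$ is similar to $(\pi\perp\tau)_\an$, or $d\geq 2$ and $B$ is similar to $(\pi\perp\tau')_\an$.
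\item $h=d+2$, and $B$ is the product of a $(d-1)$-fold Pfister form and a 4-dimensional form.
\item $h=d+2\geq 4$, and $B$ is the product of a $(d-2)$-fold Pfister form and an Albert form.
\item $h=4$, $d=2$ and $\dim B=5$.
\item $h=d+1$ and $B^+\in I^d(F)\setminus I^{d+1}(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The five cases are distinguished by $h$ and $\dim B$, since $\dim B\geq 2^h-2^d>2^{d+1}$ in case (1). Put $n=\dim B$, $N=N(B)$ and $E=F(B)$.

All statements are invariant under scaling. We first scale $B$ so that it represents 1, and then, if $n$ is odd, we scale by $\det B\in N$. In this way we may assume that $D(B)\subset N$, and that $\det B=1$ if $n$ is odd. Then $D(B^+)\subset N$. Over $E$, the values of $B$ and $B^+$ lie in the field $NE^2$. This has degree $2^{h-1}$ over $E^2$, by Theorem \ref{ql} (1).\\

\noindent\emph{The conditions are sufficient.} In case (1), $\phi_B$ is similar to a subform of $\phi_\pi$, so $\pi_E$ is split. We have $n>2^{h-1}\geq 2^d$, so $\tau_E$ is anisotropic by Theorem \ref{ql} (1) and (2). Hence $B_1$ is similar to $\tau_E$ or $\tau'_E$.

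In cases (2) and (3), write $B=\rho\otimes\form{x_1,\dots,x_l}$ with $\rho$ a Pfister form. Since $B_E$ is isotropic, there is a relation $\sum y_jx_j=0$ with $y_j\in D(\rho_E)$ not all zero. Replacing $x_j$ by $y_jx_j$ whenever $y_j\neq0$ does not change $B_E$, and makes the second factor isotropic. So $\dim B_1\leq(l-2)\dim\rho=2^d$. Since $n<2^h$, Theorem \ref{kernel} (1) shows that $B_1\neq0$. As $B\in I^d(F)$, the form $B_1$ is similar to a $d$-fold Pfister form by Theorem \ref{holes} (1).

In case (4), Theorem \ref{kernel} (2) gives $\dim B_1=3$. Every 3-dimensional anisotropic form is similar to the pure part of a 2-fold Pfister form.

In case (5), the form $(B^+_E)_\an$ lies in $I^d(E)$, has dimension at most $[NE^2:E^2]=2^d$, and is nonzero by Lemma \ref{filtration}. So it is similar to a $d$-fold Pfister form $\tau$, and its value set is $NE^2$. It then represents 1, and is isometric to $\tau$. Thus $B_1\simeq\tau$ if $n$ is even, and $B_1\simeq\tau'$ if $n$ is odd. In the latter case $B^+\in I^2(F)$, so that $d\geq2$.\\

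\noindent\emph{The conditions are necessary.} Let $B$ have height 2 and degree $d$. If $n$ is odd, then $d\geq2$ and $\det B_1=1$, so $B_1$ is the pure part of the leading form. For both parities, $(B^+_E)_\an$ is therefore similar to the leading form. Its values lie in $NE^2$, so $h\geq d+1$. By Lemma \ref{filtration} and Theorem \ref{holes} (1), we have $B^+\in I^d(F)\setminus I^{d+1}(F)$. If $h=d+1$, we are in case (5). Assume from now on that $h\geq d+2$.\\

\noindent\emph{Case A. $n>2^{d+1}$.} Apply Corollary \ref{descentdim} to $B^+$ and $\phi_B$. We get a form $C$ of dimension $2^d$ over $F$ with $C_E\simeq(B_E^+)_\an$. By Lemma \ref{filtration} and Theorem \ref{holes} (1), $C\simeq y\tau$ for an anisotropic $d$-fold Pfister form $\tau$ over $F$.

The form $(B^+\perp C)_\an$ splits over $E$. It is nonzero because $\dim B^+>2^d$, and its dimension is at most $2^h+2^d<2^{h+1}$. By Theorem \ref{kernel} (1), it equals $z\pi$ for an $h$-fold Pfister form $\pi$ with $D(\pi)=N$. Now $zN\subset N+D(C)$ and $\dim D(C)<\dim N$. So $zN$ meets $N$ nontrivially, whence $z\in N$ and $z\pi\simeq\pi$. From $C\sim B^+\perp\pi$ we get $D(C)\subset N$, that is, $y\in N$ and $D(\tau)\subset N$.

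If $n$ is even, then $B\sim\pi\perp y\tau\simeq y(\pi\perp\tau)$. If $n$ is odd, then $B\sim\pi\perp y\tau\perp\form{1}$. The form $y\tau\perp\form{1}$ is then isotropic over $E$, where it is Witt equivalent to $B_1$. Its dimension is $2^d+1\leq 2^{d+1}<n$, so it is already isotropic over $F$ by Theorem \ref{ql} (1) and (2). Thus $y\tau\simeq\tau$ and $B\sim\pi\perp\tau'$. For both parities we are in case (1).\\

In the remaining cases, write $n=2^d+m$ with $1\leq m\leq 2^d$, and let $i=i_1(\phi_B)$. Since $h\geq d+2$, the form $\phi_B$ is not a quasi-Pfister neighbour.\\

\noindent\emph{Case B. $n\leq 2^{d+1}$ is even.} If $n=2^{d+1}$, then we are in case (2) by Proposition \ref{four}. Otherwise, Theorem \ref{holes} (1) gives $m=2^d-2^j$ with $1\leq j\leq d-1$. Then $d\geq2$ and $m>2^{d-2}$, so $i\leq m/2$ by Theorem \ref{ql} (4). By \eqref{witt}, it follows that $i=m/2=2^{d-1}-2^{j-1}$. By Lemma \ref{stabiliser}, $n-i=2^d+i$ is divisible by a power of 2 which is at least $i$. So $i$ is a power of 2, and $j=d-1$. By Theorem \ref{holes} (2), $B$ is the product of a $(d-2)$-fold Pfister form and an Albert form. An Albert form has norm degree at most 16, so $h=d+2$. We are in case (3).\\

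\noindent\emph{Case C. $n<2^{d+1}$ is odd.} Here \eqref{witt} gives $i\geq(m+1)/2$. By Theorem \ref{ql} (4), we get $i=m$, and then $m\leq 2^{d-2}$. Hence $\dim B^+\leq 2^d+2^{d-2}+1$. If $B^+$ were similar to a $d$-fold Pfister form, then $B\sim B^+\perp\form{1}$ would have norm degree at most $2^{d+1}$. So $\dim B^+\geq 3\cdot2^{d-1}$ by Theorem \ref{holes} (1). The two inequalities force $d=2$ and $n=5$. Then $h=4$, and we are in case (4).
\end{proof}

The forms of type (5) can be made explicit, using the following lemma of Kato (\cite{Kato}; see also \cite{AB}). Fix an ordered 2-basis $(x_\nu)$ of $F$, and order the increasing multi-indices $\alpha$ of length $d$ lexicographically. Let $\omega\neq0$ lie in the image of $e_d$, and let $\alpha$ be the largest multi-index such that $dx_\alpha$ occurs in $\omega$. Then there are nonzero $y_1,\dots,y_d\in k(x_\nu:\nu\leq\alpha(d))$ such that only smaller multi-indices occur in $\omega-e_d(\pfister{y_1,\dots,y_d})$.

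\begin{proposition}\label{generation}
Let $k\subset N\subset F$ with $[N:k]=2^{d+1}$, and let $C$ be an anisotropic form over $F$. Then $C\in I^d(F)$ and $D(C)\subset N$ if and only if $C$ is Witt equivalent to an orthogonal sum of $d$-fold Pfister forms with slots in $N$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. Conversely, choose an ordered 2-basis of $F$ beginning with generators $x_1,\dots,x_{d+1}$ of $N$, and put $\omega=e_d(C)$. Let $i<j\leq d+1$. Over $F(\sqrt{x_i},\sqrt{x_j})$, the anisotropic part of $C$ has dimension at most $2^{d-1}$, so it is zero. Hence $\omega\wedge dx_i\wedge dx_j=0$ for all such $i,j$. It follows that $\omega$ involves only $dx_1,\dots,dx_{d+1}$.

Applying Kato's lemma repeatedly, we find that $C$ is congruent modulo $I^{d+1}(F)$ to a sum of $d$-fold Pfister forms with slots in $N$. The anisotropic part of the difference has its values in $N$. By Theorem \ref{holes} (1), it is zero or a $(d+1)$-fold Pfister form with value set $N$. In the latter case, we conclude using $\pfister{x,y}\sim\pfister{x}\perp\pfister{y}\perp\pfister{xy}$.
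\end{proof}

\section{Applications to non-good forms}

We first record how goodness can be read off over $F$.

\begin{lemma}\label{good}
Let $B$ have height 2 and degree $d$. Then $B$ is good if and only if $B^+$ is congruent modulo $I^{d+1}(F)$ to a $d$-fold Pfister form. If $2^d<\dim B^+<2^{d+1}$, then $B$ is not good.
\end{lemma}

\begin{proof}
Over $F(B)$, the form $B^+$ is congruent to the leading form modulo $I^{d+1}$. By the Hauptsatz, an anisotropic $d$-fold Pfister form is isometric to any $d$-fold Pfister form congruent to it. Since $\ndeg B\geq 2^{d+1}$, the first statement follows from Lemma \ref{filtration}.

Suppose that $B^+\equiv\tau$ modulo $I^{d+1}(F)$, with $\tau$ a $d$-fold Pfister form, and that $\dim B^+<2^{d+1}$. Then $\tau$ is anisotropic, and $B^+$ splits over $F(\tau)$ by the Hauptsatz. By Theorem \ref{kernel} (1), $2^d$ divides $\dim B^+$.
\end{proof}

\begin{example}\label{examples}
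Let $1\leq j\leq d-1$, and put $l=d+1-j\geq2$. Consider the rational function field $F=\overline{\mathbb F}_2(z_1,\dots,z_j,x_1,\dots,x_l)$. Choose distinct $\lambda_0,\dots,\lambda_l\in\overline{\mathbb F}_2$, and put
\[ \rho_i=\pfister{z_1+\lambda_i,z_2,\dots,z_j}. \]
Each $\rho_i$ has value set $M=k(z_1,\dots,z_j)$. For a nonempty subset $I\subset\{0,\dots,l\}$, let $\rho_I=(\perp_{i\in I}\rho_i)_\an$. Since $\sum_{i\in I}(z_1+\lambda_i)^{-1}\neq0$, we have $e_j(\rho_I)\neq0$. As $D(\rho_I)\subset M$, the Hauptsatz gives $\dim\rho_I=2^j$. Now put
\[ B=\Big(\perp_{i=1}^l\rho_i\otimes\pfister{x_1,\dots,\widehat{x_i},\dots,x_l}\Big)_\an,\qquad \widetilde B=\big(B\perp\rho_0\otimes\pfister{x_1,\dots,x_l}\big)_\an. \]
For $J\subset\{1,\dots,l\}$, let $x_J=\prod_{i\in J}x_i$, and let $J^c$ be the complement of $J$ in $\{1,\dots,l\}$. The $x_J$ are linearly independent over $M$. Expanding the Pfister forms therefore gives
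\[ B\simeq\perp_{J^c\neq\emptyset}x_J\,\rho_{J^c},\qquad \widetilde B\simeq\perp_{J}x_J\,\rho_{J^c\cup\{0\}}. \]
So $\dim B=2^{d+1}-2^j$ and $\dim\widetilde B=2^{d+1}$, and both forms have norm degree $2^{d+1}$. They lie in $I^d(F)$ and are congruent modulo $I^{d+1}(F)$. For dimension reasons, $B\notin I^{d+1}(F)$. Hence both are of type (5) in Theorem \ref{main}, and neither is good, by Lemma \ref{good}.
\end{example}

\begin{theorem}\label{dimensions}
Let $B$ be a non-good form of height 2 and degree $d$. Then $d\geq2$, the form $B$ is of type (3), (4) or (5) in Theorem \ref{main}, and
\[ \dim B^+\in\{2^{d+1}\}\cup\{2^{d+1}-2^j : 1\leq j\leq d-1\}. \]
For every $d\geq2$, each of these integers is the dimension of a non-good form of height 2 and degree $d$ over a suitable field of characteristic 2.
\end{theorem}

\begin{proof}
Every even-dimensional form $C$ is congruent to $\pfister{\det C}$ modulo $I^2(F)$. By Lemma \ref{good}, forms of degree 1 and forms of type (2) are therefore good. Forms of type (1) are good by the proof of Theorem \ref{main}. In the other cases $\dim B^+\leq2^{d+1}$, and $\dim B^+=2^d$ is excluded by Theorem \ref{holes} (1) and Lemma \ref{good}. Theorem \ref{holes} (1) now gives the list, and Example \ref{examples} realises it.
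\end{proof}

\begin{remarks}
We end with two comments on the descent theorem.
\begin{enumerate}
\item If $B$ has height 2 and $B_1$ is defined over $F$, then $B$ is good. Indeed, $(B^+_{F(B)})_\an$ then comes from a form of dimension $2^d$ over $F$, which is similar to a Pfister form by Lemma \ref{filtration} and Theorem \ref{holes} (1). The form $\widetilde B$ of Example \ref{examples} thus shows that the inequality $\dim\psi>2^{d+1}$ in Corollary \ref{descentdim} must be strict when $d\geq2$.
\item Write $\widetilde B\simeq\form{1}\perp C$. Then $C^+\simeq\widetilde B$, so $C$ is a non-good form of type (5). We have $\dim C=2^{d+1}-1$ and $\dim C_1=2^d-1<\frac12\dim C$, yet $C_1$ is not defined over $F$. So Kahn's bound $\dim\psi>2r$ from \cite{Kahn95} does not suffice for bilinear forms in characteristic 2. We have not determined the optimal bound on $\dim\psi$ for every value of $r$.
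\end{enumerate}
\end{remarks}

\end{document}
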